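\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Efficiency of the MLE in the Bradley-Terry-Luce Model\\ down to the Existence Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Bradley-Terry-Luce model with $d$ items, an arbitrary comparison graph and arbitrary scores. Let $H$ be the Fisher information matrix of the sample and $\lambda$ its spectral gap. The maximum likelihood estimator (MLE) is known to exist with high probability when $\lambda\ge 2\log d$, but guarantees on its error have required more. We show that the sharp condition for existence in terms of $\lambda$ is $\lambda-\log d\to\infty$. Under this condition alone, the squared $\ell_2$ error of the MLE attains the Cram\'er-Rao bound $\tr H^+$, with leading constant one. This settles a problem posed by Bong and Rinaldo. For $\lambda\ge C\log d$ we also prove that every score difference is estimated with error $O(\sqrt{R_{ij}\log d}+\log d/\lambda)$, where $R_{ij}$ is an effective resistance, and that the second term cannot be reduced. This gives the $\ell_\infty$ rate $\sqrt{\log d/\lambda}$ and removes a logarithmic factor from the best known bounds. All constants are universal. In particular, they do not depend on the degrees or on the dynamic range.
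\end{abstract}

\section{Introduction}\label{sec:intro}

Pairwise comparison data seldom come from a balanced tournament. Some items are compared far more often than others, many pairs never meet, and some matches are so lopsided that they carry almost no information. In the Bradley-Terry-Luce (BTL) model \citep{bradley,luce} all of these features are recorded by the Fisher information matrix $H$, which is a weighted Laplacian of the comparison graph. One would like to know whether $H$ alone governs the behavior of the maximum likelihood estimator (MLE).

\citet{bong} showed that, for $d$ items, the MLE exists with high probability if the spectral gap $\lambda$ of $H$ is at least $2\log d$. Their error bound needs a stronger hypothesis, which involves the maximum degree. It also controls only a concave transform of the error, and it contains a factor that can be exponential in the score gaps. They left it open whether the conditions for existence and for an $\ell_2$ guarantee can be made to agree. We show that they can, and that the resulting guarantee is optimal.

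Our contributions are the following.
\begin{itemize}
\item In Section~\ref{sec:existence} we locate the existence threshold. The MLE exists with probability tending to one if $\lambda-\log d\to\infty$, and no weaker condition on $(d,\lambda)$ suffices.
\item Section~\ref{sec:efficiency} contains the main result. Whenever $\lambda-\log d\to\infty$, the error of the MLE equals its linearization up to a negligible remainder, and the squared $\ell_2$ error attains the Cram\'er-Rao bound $\tr H^+$. Nothing else is assumed.
\item In Section~\ref{sec:entrywise} we bound the error of every score difference. For $\lambda\ge C\log d$ we obtain the $\ell_\infty$ rate $\sqrt{\log d/\lambda}$. The bound also covers many graphs with a much smaller gap. An example in Section~\ref{sec:examples} shows that its second-order term is sharp, logarithm included.
\end{itemize}

\paragraph{Recent Related Work.}
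For Erd\H{o}s-R\'enyi designs with bounded dynamic range, optimal entrywise rates are due to \citet{cfmw} and \citet{cgz}, and the optimal constant in the $\ell_2$ risk to \citet{gsz}. For general graphs, \citet{shah} bounded the $\ell_2$ error of a constrained MLE. \citet{hendrickx} identified the minimax rate in terms of effective resistances when each compared pair meets many times. Entrywise bounds under degree, expansion or compatibility conditions appear in \citet{li}, \citet{hxc}, \citet{chen} and \citet{ycom}. The strongest entrywise results we know of are those of \citet{hlx} and \citet{yangma}, which we discuss in Section~\ref{sec:vs_entrywise}.

Several of our tools have precedents. The union bound over cuts goes back to \citet{simons}. Level sets of the error are tracked by \citet{hxc} and \citet{yangma}, and testing an equation against truncations of its solution is classical in elliptic regularity theory \citep{stampacchia}. \citet{hlx} use a surrogate likelihood with a localization step, and they prove the level-set estimate for voltages that we use in Lemma~\ref{lem:network}(d).

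\paragraph{Notation.}
The letters $c$ and $C$ denote positive universal constants that may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$. For a positive semi-definite matrix $A$, $A^+$ is its pseudo-inverse, $\lambda_2(A)$ is its second smallest eigenvalue, and $\norm{x}_A^2=x^\top Ax$. We put $\osc(x)=\max_{i,j}|x_i-x_j|$ and $\sigma(s)=1/(1+e^{-s})$. The indicator of a set or event $S$ is $\one_S$.

\section{The BTL Model and Its Fisher Information}\label{sec:setting}

There are $d\ge2$ items with scores $w^*\in\R^d$, where $\one^\top w^*=0$. The design is a fixed list of $n$ pairs $(i_k,j_k)$ of distinct items, possibly with repetitions, and we assume that the graph they form is connected. Put $b_k=e_{i_k}-e_{j_k}$ and $\partial_kx=b_k^\top x$. We observe independent variables
\[
Y_k\sim\mathrm{Bernoulli}(p_k),\qquad p_k=\sigma(\partial_kw^*),
\]
where $Y_k=1$ means that $i_k$ beats $j_k$. The MLE $\hat w$ maximizes
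\[
\mathcal L(w)=\sum_{k=1}^n\bigl\{Y_k\,\partial_kw-\log(1+e^{\partial_kw})\bigr\}
\]
subject to $\one^\top w=0$. Its error is $\Delta=\hat w-w^*$.

The Fisher information of the whole sample, and its spectral gap, are
\[
H=\sum_{k=1}^n\nu_kb_kb_k^\top,\qquad \nu_k=p_k(1-p_k),\qquad \lambda=\lambda_2(H).
\]
In the notation of \citet{bong}, $H=n\mathcal I^*$. We view $H$ as an electrical network in which comparison $k$ is an edge of conductance $\nu_k$. Its effective resistances are
\[
R_{ij}=(e_i-e_j)^\top H^+(e_i-e_j),\qquad R_k=R_{i_kj_k},\qquad \bar R=\max_kR_k .
\]
The score vector and the linearized error are
\[
\zeta=\nabla\mathcal L(w^*)=\sum_k(Y_k-p_k)b_k,\qquad u=H^+\zeta .
\]
The vector $u$ is centered and has covariance $H^+$, the Cram\'er-Rao bound. In particular,
\begin{equation}\label{eq:CR}
\E\norm{u}_H^2=d-1,\qquad \E\norm{u}_2^2=\tr H^+,\qquad \E(u_i-u_j)^2=R_{ij}.
\end{equation}

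\section{Existence of the MLE at the Sharp Threshold}\label{sec:existence}

The MLE exists, and is then unique, exactly when the outcomes satisfy the following condition.

\begin{condition}[\citealp{zermelo,ford}]\label{cond:ford}
No nonempty proper subset of the items wins all of its comparisons against the remaining items.
\end{condition}

Our first result determines how large $\lambda$ must be for this to be likely. It is proved in Appendix~\ref{app:existence}.

\begin{theorem}\label{thm:existence}
For every design and every $w^*$,
\[
\P[\text{Condition~\ref{cond:ford} fails}]\le C\bigl(de^{-\lambda}+e^{-\lambda/4}\bigr).
\]
Conversely, for $d\ge3$ and $\lambda_0>0$, the supremum of this probability over all designs and scores with $\lambda=\lambda_0$ is at least $1-(1-e^{-\lambda_0})^{d-1}$.
\end{theorem}

\subsection{Comparison to Existing Results}

\citet{bong} give the failure probability $2/\sqrt d$ when $\lambda\ge2\log d$. Theorem~\ref{thm:existence} replaces $2\log d$ by $\log d+\omega(1)$. By the converse, the failure probability can stay bounded away from zero when $\lambda\le\log d+O(1)$. The proof refines their union bound and is short. We include the result because it marks the largest range of $(d,\lambda)$ in which an error bound can hold for all designs.

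\section{Efficiency of the MLE under the Existence Condition}\label{sec:efficiency}

Our main theorem covers all of that range. Let
\[
\eta=de^{-\lambda}+e^{-c\lambda},
\]
with $c$ a sufficiently small universal constant. Then $\eta\to0$ if and only if $\lambda-\log d\to\infty$.

\begin{theorem}\label{thm:main}
For every design and every $w^*$ there is an event $\G$, with $\P[\G^c]\le C\eta$, on which the MLE exists and for which
\begin{equation}\label{eq:remainder}
\E\bigl[\norm{\Delta-u}_H^2\,\one_\G\bigr]\le C\tr H^+ .
\end{equation}
Consequently,
\begin{equation}\label{eq:risk}
\E\bigl[\norm{\Delta}_H^2\one_\G\bigr]\le\Bigl(1+\frac{C}{\sqrt\lambda}\Bigr)(d-1),\qquad
\E\bigl[\norm{\Delta}_2^2\one_\G\bigr]\le\Bigl(1+\frac{C}{\sqrt\lambda}\Bigr)\tr H^+ .
\end{equation}
Moreover, for every $t>0$, with probability at least $1-e^{-t}-C\eta$ the MLE exists and
\begin{equation}\label{eq:tail}
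\norm{\Delta}_H^2\le C(d+t),\qquad \norm{\Delta}_2^2\le C\Bigl(\tr H^++\frac t\lambda\Bigr).
\end{equation}
\end{theorem}

Since $\tr H^+\le(d-1)/\lambda$ and $\norm{\Delta-u}_2^2\le\norm{\Delta-u}_H^2/\lambda$, the remainder in \eqref{eq:remainder} is smaller than the benchmarks \eqref{eq:CR} by a factor of order $\lambda$ in both norms. Some restriction to an event is unavoidable in \eqref{eq:risk}, because the MLE fails to exist with positive probability. The van Trees inequality shows that $\tr H^+$ is also the right benchmark for biased estimators.

\begin{proposition}\label{prop:lower}
If $\lambda\ge1$, then every estimator $\tilde w$ satisfies
\[
\sup\bigl\{\E_w\norm{\tilde w-w}_2^2:\ \one^\top w=0,\ \norm{w-w^*}_\infty\le2\lambda^{-1/3}\bigr\}\ge(1-C\lambda^{-1/3})\tr H^+ .
\]
\end{proposition}

The difficulty in Theorem~\ref{thm:main} is that near the threshold some coordinates of $\Delta$ can be large, so the log-likelihood is not close to a quadratic. The proof, in Appendix~\ref{app:main}, has two parts. A likelihood ratio argument, which retains the sharp exponent of Theorem~\ref{thm:existence}, gives the rough bound $\osc(\Delta)\le\lambda^6$. A weighted energy inequality then shows that $\osc(\Delta)$ affects the remainder only through exceptional comparisons. Each comparison is exceptional with probability $O(e^{-c\lambda})$, so the factor $\lambda^6$ does no harm.

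\subsection{Comparison to Existing Results}

\noindent{\bf Arbitrary graphs.}
Let $v_{\max}$ be the largest number of comparisons involving one item. Theorem 4.1 of \citet{bong} assumes $\lambda\ge c_0\sqrt{v_{\max}\log d}$ and concludes that, with probability at least $1-e^{-t}-1/d$,
\[
\norm{h(\Delta)}_H^2\le C\kappa td,\qquad \norm{h(\Delta)}_2^2\le C\kappa td/\lambda .
\]
Here $h(s)=\mathrm{sgn}(s)(\sqrt{|s|+1}-1)$ acts coordinatewise, and $\kappa\ge4$ is the smallest number with $\sum_kb_kb_k^\top\preceq\kappa H$. Since $\lambda\le v_{\max}/2$, their hypothesis implies $\lambda\ge2c_0^2\log d$. Also, $h$ is Lipschitz with $h(0)=0$. Hence \eqref{eq:tail} contains their bounds for $t\ge1$ and large $c_0$. It removes $v_{\max}$, $\kappa$ and $h$, and it replaces $d/\lambda$ by $\tr H^+$.

\medskip\noindent{\bf Two communities.}
The last change can be substantial. Take two groups of $d/2$ items with equal scores. Compare each pair within a group $T$ times and each pair across groups once. The nonzero eigenvalues of $H$ are $d/4$, which is simple, and $(T+1)d/8$. A bound of order $d/\lambda$ is therefore constant in $T$, and the hypothesis of \citet{bong} fails once $T\gg d/\log d$. Theorem~\ref{thm:main} applies for all $T$ and gives $\tr H^+\le4/d+8/T$.

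\medskip\noindent{\bf Optimal constants.}
The optimal constant of \citet{gsz} is for Erd\H{o}s-R\'enyi designs with bounded dynamic range, and the result of \citet{hendrickx} concerns a least squares estimator with many comparisons per compared pair. Theorem~\ref{thm:main} is about the plain MLE. It allows any graph, any scores, and a single comparison per pair.

\section{Entrywise Error without a Bound on the Dynamic Range}\label{sec:entrywise}

For individual score differences, the second-order behavior is governed by
\[
\rho=\sqrt{\bar R/\lambda}.
\]
Recall that $\bar R$ is a maximum over compared pairs only. From $\bar R\le2/\lambda$ we get $\bar R/\sqrt2\le\rho\le\sqrt2/\lambda$.

\begin{theorem}\label{thm:entry}
Suppose that $t\ge\log(2d)$ and $\rho t\le c$. With probability at least $1-e^{-t}$, the MLE exists, $\norm{\Delta}_H^2\le C(d+t)$, and for all $i,j$,
\begin{align}
|(\Delta_i-\Delta_j)-(u_i-u_j)|&\le C\rho t\bigl(1+\sqrt{R_{ij}t}\bigr),\label{eq:lin}\\
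|\Delta_i-\Delta_j|&\le C\bigl(\sqrt{R_{ij}t}+\rho t\bigr).\label{eq:pair}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:entry}
(a) If $\lambda\ge C\log d$, then with probability at least $1-d^{-10}$, for all $i,j$,
\[
|\Delta_i-\Delta_j|\le C\Bigl(\sqrt{R_{ij}\log d}+\frac{\log d}{\lambda}\Bigr),\qquad \norm{\Delta}_\infty\le C\sqrt{\frac{\log d}{\lambda}} .
\]
(b) If $d\to\infty$ and $\lambda^2R_{ij}/\log^2d\to\infty$, then $(\Delta_i-\Delta_j)/\sqrt{R_{ij}}$ converges in law to $N(0,1)$.
\end{corollary}

A direct expansion bounds the quadratic term on each edge by its high-probability size $R_k\log d$, and this costs a logarithm. We avoid the loss by treating the fluctuation and the mean of the error separately. The fluctuation concentrates at the scale $\sqrt{R_{ij}}$. The mean solves a deterministic network equation, whose forcing on edge $k$ is a variance and so has order $R_k$. See Appendix~\ref{app:entry}.

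\subsection{Comparison to Existing Results}\label{sec:vs_entrywise}

Let $M=e^{\osc(w^*)}$ and $\lambda_{\mathcal D}=\lambda_2(\sum_kb_kb_k^\top)$, so that $\lambda\ge\lambda_{\mathcal D}/(4M)$.

\medskip\noindent{\bf Pairwise bounds.}
For bounded $M$ and $\lambda/\log^2d\to\infty$, \citet{hlx} bound $|\Delta_i-\Delta_j|$ by a multiple of $\sqrt{MR_{ij}\log d}+M\log^2d/\lambda$. They prove asymptotic normality when $\lambda^2R_{ij}/\log^4d\to\infty$. Corollary~\ref{cor:entry} removes $M$, saves a factor $\log d$ in both the hypothesis and the second term, and saves $\log^2d$ in the condition for normality. Proposition~\ref{prop:layers} shows that the second term and the condition for normality are now sharp.

\medskip\noindent{\bf Uniform bounds.}
\citet{yangma} prove $\norm{\Delta}_\infty\le CM\log^{3/2}d/\sqrt{\lambda_{\mathcal D}}$ when $\lambda_{\mathcal D}\ge CM^2\log d$. Corollary~\ref{cor:entry} gives $\norm{\Delta}_\infty\le C\sqrt{M\log d/\lambda_{\mathcal D}}$ when $\lambda_{\mathcal D}\ge CM\log d$. For bounded $M$ this is the optimal rate for Erd\H{o}s-R\'enyi designs \citep{cfmw}, and it persists when any fixed set of comparisons is added. Their paper also treats Rank Centrality and outcome-adaptive designs, which we do not.

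\medskip\noindent{\bf Banded graphs.}
Suppose that $i$ and $j$ are compared $T$ times whenever $0<|i-j|\le W<d$, and that the scores of compared items differ by $O(1)$. Then $\lambda\asymp TW^3/d^2$ \citep[Lemma 4.2]{bong}. Each compared pair lies in a clique of size $W+1$, so $\bar R=O(1/(TW))$. Thus $\rho$ is $O(d/(TW^2))$, and by the triangle inequality for resistances so is every $R_{ij}$. Theorem~\ref{thm:entry} yields uniform consistency when $TW^2\gg d\log d$, a range in which $\lambda$ may tend to zero.

\section{Illustrative Examples}\label{sec:examples}

Two examples mark the limits of these results. Both are analyzed in Appendix~\ref{app:props}. The first shows that the spectral condition in Theorem~\ref{thm:main} cannot be replaced by the mere fact that the MLE is likely to exist.

\begin{proposition}\label{prop:path}
Let the graph be the path $1,\dots,d$ with $T$ comparisons per edge, and let $w^*_{m+1}-w^*_m=1$. If $T/\log d\to\infty$ and $T/d\to0$, then the MLE exists with probability tending to one, but $\norm{\Delta}_2^2/\tr H^+\to\infty$ in probability.
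\end{proposition}

The second shows that the bias of the MLE can be as large as $\log d/\lambda$.

\begin{proposition}\label{prop:layers}
For every integer $K\ge1$ and every $D\ge CK$, there are a design, scores and two items $i,j$ with
\[
d\asymp4^K,\qquad \lambda\asymp D,\qquad R_{ij}\asymp2^{-K}/D,
\]
such that with probability at least $1-C2^{-K}$ the MLE exists and
\[
(\Delta_j-\Delta_i)-(u_j-u_i)\ge c\,\frac{\log d}{\lambda}.
\]
\end{proposition}

Let $K\to\infty$. For $CK\le D\le2^K$ we have $\sqrt{R_{ij}\log d}=o(\log d/\lambda)$. The error $|\Delta_i-\Delta_j|$ is then of exact order $\log d/\lambda$, as in Corollary~\ref{cor:entry}(a). For $D=K^22^K$ we have $\lambda^2R_{ij}\asymp\log^2d$. The standardized error then exceeds an asymptotically standard normal variable by a positive constant, so the conclusion of Corollary~\ref{cor:entry}(b) fails.

\section{Discussion}\label{sec:discussion}

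Measured by the spectral gap of the Fisher information, existence and $\ell_2$ efficiency of the MLE have the same threshold, $\lambda=\log d+\omega(1)$. Uniform consistency holds when $\lambda/\log d\to\infty$. None of these statements depends on the degrees or the dynamic range.

Two questions remain. When $\log d+\omega(1)\le\lambda\le C\log d$, our bound on $\norm{\Delta}_\infty$ is only polylogarithmic in $d$ (Lemma~\ref{lem:rough}). We expect $\norm{\Delta}_\infty$ to be bounded when $\lambda\ge(1+\varepsilon)\log d$, but we have not proved this. Also, the inefficiency in Proposition~\ref{prop:path} is caused by bias, and it would be useful to know whether a bias-corrected MLE is efficient on such graphs.

\appendix
\section{Proofs}\label{app:proofs}

We first collect the identities and inequalities used throughout. Define
\[
\phi_k(s)=\frac{\sigma(\partial_kw^*+s)-p_k}{\nu_k},\qquad \Phi_k(s)=\int_0^s\phi_k,\qquad \Psi(y)=\sum_k\nu_k\Phi_k(\partial_ky).
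\]
We have $\phi_k(0)=0$, $\phi_k'(0)=1$ and $\phi_k''(s)=(1-2\sigma(\partial_kw^*+s))\phi_k'(s)$. Hence, whatever the scores are,
\begin{equation}\label{eq:phi}
|\phi_k''|\le\phi_k',\qquad e^{-|s|}\le\phi_k'(s)\le e^{|s|}.
\end{equation}
The log-likelihood ratio is $\Lambda(y):=\mathcal L(w^*+y)-\mathcal L(w^*)=\zeta^\top y-\Psi(y)$. By concavity, a vector $\Delta\perp\one$ is the error of the MLE if and only if
\begin{equation}\label{eq:score}
\sum_k\nu_k\phi_k(\partial_k\Delta)\,b_k=\zeta=Hu .
\end{equation}

The next lemma holds for any connected network with positive conductances. Parts (a) and (b) are standard, and (b) is a form of Foster's theorem. All lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:network}
Let $\psi=H^+(e_i-e_j)$.
\begin{enumerate}
\item[(a)] $R_{ij}\le2/\lambda$ and $|\partial_kx|\le\sqrt{R_k}\norm{x}_H$ for all $x$. Also $\psi_j\le\psi_m\le\psi_i$ for all $m$, and $|\partial_k\psi|\le\min(R_{ij},R_k)$.
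\item[(b)] $\sum_{k:\,i_k,j_k\in S}\nu_kR_k\le|S|$ for every $S\subset[d]$. Hence $\sum_k\nu_kR_k\min(f_{i_k},f_{j_k})\le\sum_mf_m$ for every $f\ge0$.
\item[(c)] $\sum_k\nu_kR_k^2\le15\tr H^+$.
\item[(d)] $\sum_k\nu_kR_k|\partial_k\psi|\le C\rho\log(2d)$.
\end{enumerate}
\end{lemma}

Bernstein's inequality states that a sum of independent centered variables, each bounded by $b$ and with total variance at most $V$, exceeds $\sqrt{2Vt}+bt$ with probability at most $e^{-t}$. Since $u_i-u_j=\sum_k(Y_k-p_k)\partial_k\psi$, Lemma~\ref{lem:network}(a) gives
\begin{equation}\label{eq:bernstein}
\P\bigl[|u_i-u_j|>\sqrt{2R_{ij}t}+\min(R_{ij},\bar R)\,t\bigr]\le2e^{-t}.
\end{equation}
We also use Talagrand's inequality for independent summands \citep[Theorem 1.1]{klein}. It implies that a supremum $Z$ of countably many such sums satisfies $Z\le2\E Z+C(\sqrt{Vt}+bt)$ with probability at least $1-e^{-t}$. Let $N$ be a seminorm with $N(x)\le\gamma\norm{x}_H$ for all $x$. By duality, $N(u)$ is the supremum of $\zeta^\top g$ over a countable set of vectors with $\norm{g}_H\le\gamma$. We may take $V=\gamma^2$ and $b=\gamma\sqrt{\bar R}$, so with probability at least $1-e^{-t}$,
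\begin{equation}\label{eq:talagrand}
N(u)\le2\,\E N(u)+C\gamma\bigl(\sqrt t+\sqrt{\bar R}\,t\bigr).
\end{equation}

\subsection{Proof for Theorem~\ref{thm:existence}}\label{app:existence}

The upper bound is trivial if $\lambda<\log d+12$, so assume that $a:=\lambda-\log d\ge12$. We claim that
\begin{equation}\label{eq:sum}
\sum_{1\le s\le d/2}\binom ds e^{3s}e^{-\lambda s(d-s)/d}\le C\bigl(de^{-\lambda}+e^{-\lambda/4}\bigr).
\end{equation}
The factor $e^{3s}$ will be needed later. The term $s=1$ equals $e^3de^{-\lambda+\lambda/d}$. It is at most $e^4de^{-\lambda}$ if $\lambda\le d$, and at most $e^3\lambda e^{-\lambda/2}$ otherwise. For $s\ge2$, the bound $\binom ds\le(ed/s)^s$ shows that the logarithm of the term is at most
\[
s\bigl[4+(s/d)\log d-\log s-a(1-s/d)\bigr]\le s(5-a/2).
\]
Here we used that $(s/d)\log d-\log s$ is convex in $s$ and is at most $1$ at $s=1$ and $s=d$. These terms sum to at most $Ce^{-a}=Cde^{-\lambda}$, which proves \eqref{eq:sum}.

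Let $S$ be a set of $s$ items. It loses a comparison $k$ against its complement with probability at least $\nu_k$. So it wins all such comparisons with probability at most
\[
\exp(-\norm{\one_S}_H^2)\le\exp(-\lambda s(d-s)/d).
\]
Summing over $S$ and using \eqref{eq:sum} gives the upper bound.

For the converse, take a star in which each leaf plays the hub $T$ times and wins with probability $p\le1/2$, where $Tp(1-p)=\lambda_0$. Then $\lambda=\lambda_0$. Condition~\ref{cond:ford} fails if some leaf never wins. This has probability $1-(1-(1-p)^T)^{d-1}$, and $(1-p)^T\to e^{-\lambda_0}$ as $T\to\infty$. \qed

\subsection{Proof for Theorem~\ref{thm:main}}\label{app:main}

We may assume that $\lambda\ge\log d+C_0$, with $C_0\ge12$ a large universal constant. Otherwise $C\eta\ge1$ and we take $\G=\emptyset$. The first ingredient is a rough uniform bound.

\begin{lemma}\label{lem:rough}
If $\lambda\ge\log d+C_0$, then with probability at least $1-C\eta$ the MLE exists and $\osc(\Delta)\le\lambda^6$.
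\end{lemma}

The second is deterministic. Put $r=\Delta-u$, $z_k=(\partial_ku)^2$ and $\delta=e^{-20}/16$. Call comparison $k$ \emph{exceptional} if $z_k>\delta\lambda R_k$, and let
\[
Q=\sum_k\nu_kz_k^2,\qquad Q'=\sum_{k\text{ exceptional}}\nu_kz_k^2 .
\]

\begin{lemma}\label{lem:energy}
If the MLE exists and $\osc(u)\le10$, then $\norm{r}_H^2\le CQ+C(1+\norm{r}_\infty)^2Q'$.
\end{lemma}

Apply \eqref{eq:bernstein} with $t=3\lambda$ and $R_{ij}\le2/\lambda$. It shows that $\osc(u)\le10$ outside an event of probability $d^2e^{-3\lambda}\le e^{-\lambda}$.

Since $R_k\le1$, integrating \eqref{eq:bernstein} gives $\E z_k^2\le CR_k^2$ and $\E z_k^4\le CR_k^4$. Next, take $t=c\lambda$ in \eqref{eq:bernstein} with $c$ small, and use $\lambda R_k\le2$. This shows that $k$ is exceptional with probability at most $2e^{-c\lambda}$. By the Cauchy-Schwarz inequality and Lemma~\ref{lem:network}(c),
\begin{equation}\label{eq:Q}
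\E Q\le C\tr H^+,\qquad \E Q'\le Ce^{-c\lambda}\tr H^+ .
\end{equation}

Let $\G$ be the event that the MLE exists, $\osc(\Delta)\le\lambda^6$, $\osc(u)\le10$ and $\lambda^{12}Q'\le\tr H^+$. By Lemma~\ref{lem:rough} and Markov's inequality, $\P[\G^c]\le C\eta$. On $\G$ we have $\norm{r}_\infty\le\lambda^6+10$, because $r\perp\one$. Lemma~\ref{lem:energy} then gives
\begin{equation}\label{eq:onG}
\norm{r}_H^2\le C(Q+\tr H^+)\quad\text{on }\G .
\end{equation}
With \eqref{eq:Q}, this proves \eqref{eq:remainder}. The bounds \eqref{eq:risk} follow from \eqref{eq:CR} and Minkowski's inequality, using $\tr H^+\le(d-1)/\lambda$ and $\norm{r}_2^2\le\norm{r}_H^2/\lambda$.

For \eqref{eq:tail} we may assume $t\le\lambda$, since $e^{-\lambda}\le\eta$. Apply \eqref{eq:talagrand}, with $t+\log3$ in place of $t$, to the three seminorms
\[
\norm{x}_H,\qquad \norm{x}_2\ \text{ (after centering $x$)},\qquad \Bigl(\sum_k\nu_k(\partial_kx)^4\Bigr)^{1/4}.
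\]
For these we can take $\gamma=1$, $\lambda^{-1/2}$ and $(2/\lambda)^{1/4}$, respectively. We have $\bar R(t+\log3)\le C$ and $1/\lambda\le\tr H^+$. So with probability at least $1-e^{-t}$,
\[
\norm{u}_H^2\le C(d+t),\qquad \norm{u}_2^2\le C(\tr H^++t/\lambda),\qquad Q\le C(\tr H^++t^2/\lambda).
\]
If $\G$ also holds, \eqref{eq:onG} gives $\norm{r}_H^2\le C(\tr H^++t)$, and \eqref{eq:tail} follows. \qed

\subsection{Proof for Theorem~\ref{thm:entry} and Corollary~\ref{cor:entry}}\label{app:entry}

For a function $F$ on $\{0,1\}^n$, let $D_lF$ be its value with $Y_l=1$ minus its value with $Y_l=0$, the other coordinates being unchanged. We use the following form of an inequality of \citet{bobkov}.

\begin{lemma}\label{lem:conc}
Suppose that $\sum_l\nu_l(D_lF)^2\le V$ and $\max_l|D_lF|\le b$ everywhere on $\{0,1\}^n$. Then $\Var F\le V$ and $\P[|F-\E F|>C(\sqrt{Vt}+bt)]\le2e^{-t}$ for all $t>0$.
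\end{lemma}

Because $t\ge1$ and $\bar R\le\sqrt2\rho$, the hypothesis $\rho t\le c$ makes $\bar Rt$ and $\bar R$ as small as we need.

\medskip\noindent{\bf Step 1: a surrogate equation.}
Fix $\tau\in[\bar R,1]$. No constant below depends on $\tau$. Let $\tilde\phi_k$ agree with $\phi_k$ on $[-\tau,\tau]$, and extend it linearly on both sides so that it is continuously differentiable. By \eqref{eq:phi}, $\tilde\phi_k'$ takes values in $[e^{-\tau},e^\tau]$ and is $e$-Lipschitz. By strong convexity, for every outcome $Y$ there is a unique $x=x(Y)\perp\one$ with
\begin{equation}\label{eq:surrogate}
\sum_k\nu_k\tilde\phi_k(\partial_kx)\,b_k=\zeta .
\end{equation}
Call a matrix $\sum_k\alpha_k\nu_kb_kb_k^\top$ \emph{admissible} if every $\alpha_k$ lies in $[e^{-\tau},e^\tau]$. Its spectral gap and effective resistances are within a factor $e$ of those of $H$.

\medskip\noindent{\bf Step 2: the effect of one outcome.}
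Fix $Y$ and let $y^l=D_lx$. Subtracting the two instances of \eqref{eq:surrogate} gives $H_ly^l=b_l$. Here $H_l$ is admissible, and its coefficients $\alpha_k^l$ are secant slopes of $\tilde\phi_k$. By Lemma~\ref{lem:network}(a) applied to $H_l$,
\begin{equation}\label{eq:yl}
\norm{y^l}_H^2\le e^2\bar R,\qquad \osc(y^l)\le e\bar R .
\end{equation}
Let $H_0$ be the admissible matrix with coefficients $\alpha_k^0=\tilde\phi_k'(\partial_kx(Y))$. One endpoint of each secant is $\partial_kx(Y)$, so $|\alpha_k^l-\alpha_k^0|\le e|\partial_ky^l|$.

Fix $i,j$ and put $\psi=H_0^+(e_i-e_j)$, so that $\norm{\psi}_H^2\le e^2R_{ij}$. Then
\[
y^l_i-y^l_j=\psi^\top H_0y^l=\partial_l\psi+\epsilon_l,\qquad \epsilon_l:=\psi^\top(H_0-H_l)y^l .
\]
By the Cauchy-Schwarz inequality and \eqref{eq:yl},
\[
\epsilon_l^2\le e^2\Bigl(\sum_k\nu_k|\partial_k\psi|(\partial_ky^l)^2\Bigr)^2\le e^4\bar R\sum_k\nu_k(\partial_k\psi)^2(\partial_ky^l)^2 .
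\]
Let $V_*=\max_k\sum_l\nu_l(\partial_ky^l)^2$. Summing over $l$ gives $\sum_l\nu_l\epsilon_l^2\le e^6\bar RV_*R_{ij}$, and hence
\[
\sum_l\nu_l(y_i^l-y_j^l)^2\le2e^2R_{ij}+2e^6\bar RV_*R_{ij}.
\]
Maximizing over compared pairs yields $V_*\le2e^2\bar R+2e^6\bar R^2V_*$. Since $\bar R$ is small, $V_*\le4e^2\bar R$. We conclude that, for every $Y$ and all $i,j$,
\begin{equation}\label{eq:gradient}
\sum_l\nu_l(y^l_i-y^l_j)^2\le CR_{ij},\qquad \sum_l\nu_l\epsilon_l^2\le C\bar R^2R_{ij}.
\end{equation}

\medskip\noindent{\bf Step 3: fluctuations.}
Let $F=(x_i-x_j)-(u_i-u_j)$ and $\psi^*=H^+(e_i-e_j)$. Then $D_lF=\partial_l(\psi-\psi^*)+\epsilon_l$. Multiplying the identity $H_0(\psi-\psi^*)=(H-H_0)\psi^*$ by $\psi-\psi^*$ gives $\norm{\psi-\psi^*}_H\le C\tau\sqrt{R_{ij}}$. With \eqref{eq:gradient} and $\bar R\le\tau$, it follows that $\sum_l\nu_l(D_lF)^2\le C\tau^2R_{ij}$. Also, $|D_lF|\le(e+1)\bar R$ by \eqref{eq:yl} and Lemma~\ref{lem:network}(a). By Lemma~\ref{lem:conc}, with probability at least $1-2e^{-4t}$,
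\begin{equation}\label{eq:fluct}
|F-\E F|\le C\bigl(\tau\sqrt{R_{ij}t}+\bar Rt\bigr).
\end{equation}

\medskip\noindent{\bf Step 4: the mean.}
Let $\mu=\E x$, so that $\E F=\mu_i-\mu_j$. By Lemma~\ref{lem:conc} and \eqref{eq:gradient}, $\Var(\partial_kx)\le CR_k$. Since $\tilde\phi_k'$ is $e$-Lipschitz,
\[
\E\tilde\phi_k(\partial_kx)=\tilde\phi_k(\partial_k\mu)+\theta_k,\qquad |\theta_k|\le\tfrac e2\Var(\partial_kx)\le CR_k .
\]
Write $\tilde\phi_k(\partial_k\mu)=\alpha_k\partial_k\mu$ with $\alpha_k\in[e^{-\tau},e^\tau]$, and let $\tilde H$ be the admissible matrix with these coefficients. Taking expectations in \eqref{eq:surrogate} gives $\tilde H\mu=-\sum_k\nu_k\theta_kb_k$. Put $\tilde\psi=\tilde H^+(e_i-e_j)$. Lemma~\ref{lem:network}(d), applied to $\tilde H$, shows that
\begin{equation}\label{eq:bias}
|\E F|\le C\sum_k\nu_kR_k|\partial_k\tilde\psi|\le C\rho\log(2d)\le C\rho t .
\end{equation}

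\medskip\noindent{\bf Step 5: conclusion.}
Combine \eqref{eq:fluct}, \eqref{eq:bias} and \eqref{eq:bernstein}, the last with $4t$ in place of $t$. Outside an event of probability $2d^2e^{-4t}\le e^{-2t}$, all pairs satisfy
\begin{equation}\label{eq:final}
|F|\le C\bigl(\tau\sqrt{R_{ij}t}+\rho t\bigr),\qquad |x_i-x_j|\le C_1\bigl(\sqrt{R_{ij}t}+\rho t\bigr),
\end{equation}
where $C_1\ge1$ is universal. Now choose $\tau=C_1(\sqrt{\bar Rt}+\rho t)$, which lies in $[\bar R,1]$ if $c$ is small. On the event \eqref{eq:final} we have $|\partial_kx|\le\tau$ for all $k$, so $x$ solves \eqref{eq:score}. Thus the MLE exists and $\Delta=x$, which proves \eqref{eq:pair}. Substituting the value of $\tau$ and using $\sqrt{\bar RR_{ij}}\le\sqrt2\rho$ gives \eqref{eq:lin}.

Finally, $|\partial_k\Delta|\le1$ for all $k$, so \eqref{eq:score} and \eqref{eq:phi} give $\norm{\Delta}_H^2\le e\,\zeta^\top\Delta\le e\norm{u}_H\norm{\Delta}_H$. By \eqref{eq:talagrand}, $\norm{u}_H^2\le C(d+t)$ outside an event of probability $e^{-2t}$. The total failure probability is at most $2e^{-2t}\le e^{-t}$. This proves the theorem.

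For Corollary~\ref{cor:entry}(a), take $t=10\log d$ and use $\rho\le\sqrt2/\lambda$, $R_{ij}\le2/\lambda$ and $\norm{\Delta}_\infty\le\osc(\Delta)$. In (b), the hypothesis forces $\lambda/\log^2d\to\infty$. The right side of \eqref{eq:lin} is then $O(\log d/\lambda)=o(\sqrt{R_{ij}})$. Moreover, $u_i-u_j$ is a sum of independent centered terms bounded by $R_{ij}=o(\sqrt{R_{ij}})$, so Lindeberg's theorem applies. \qed

\subsection{Proofs for the Propositions}\label{app:props}

\subsubsection{Proof of Proposition~\ref{prop:lower}}

Let $a=\lambda^{-1/3}$, let $P=I-\one\one^\top/d$, and put $w=w^*+Px$. Draw the coordinates of $x$ independently from the density $a^{-1}\cos^2(\pi s/(2a))$ on $[-a,a]$. Then $\norm{w-w^*}_\infty\le2a$. The prior has information matrix $\pi^2a^{-2}I$. By \eqref{eq:phi}, the Fisher information about $x$ is at most $e^{2a}H$.

The van Trees inequality \citep{vantrees,gill} states that the Bayes error matrix of any estimator of $x$ dominates the inverse of the sum of the prior information and the average Fisher information. Apply it to $\tilde x=\tilde w-w^*$, and note that $\norm{\tilde w-w}_2\ge\norm{P(\tilde x-x)}_2$. The Bayes risk is therefore at least
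\[
\tr\bigl[P(e^{2a}H+\pi^2a^{-2}I)^{-1}\bigr]\ge\frac{\tr H^+}{e^{2a}+\pi^2a^{-2}/\lambda}\ge(1-Ca)\tr H^+ .\qquad\qed
\]

\subsubsection{Proof of Proposition~\ref{prop:path}}

Orient each comparison as $(m,m+1)$. Then $p_k=\sigma(-1)<1/2$, and all $\phi_k$ equal one function $\phi$ with $\phi''(0)>0$. On a path, \eqref{eq:score} reads
\[
\phi(\Delta_m-\Delta_{m+1})=U_m:=u_m-u_{m+1}.
\]
The $U_m$ are independent rescaled centered binomials with $\E U_m^2\asymp1/T$ and $\E U_m^4\le C/T^2$. By \eqref{eq:bernstein}, $\max_m|U_m|\to0$ in probability. So with probability tending to one the MLE exists and $\phi^{-1}(U_m)\le U_m-cU_m^2$ for all $m$.

On this event $r=\Delta-u$ satisfies $r_{m+1}-r_m\ge cU_m^2$. Thus $r$ is nondecreasing, and by Chebyshev's inequality it rises by at least $cd/T$ across the middle third of the path. It follows that $\norm{r}_2^2\ge cd^3/T^2$ with probability tending to one. On the other hand, $\E\norm{u}_2^2=\tr H^+=d^{-1}\sum_{i<j}R_{ij}\asymp d^2/T$. Since $d/T\to\infty$, the claim follows. \qed

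\subsubsection{Proof of Proposition~\ref{prop:layers}}

Take layers $V_0=\{i\},V_1,\dots,V_K,V_{K+1}=\{j\}$, with $|V_m|=2^{K+m}$ for $1\le m\le K$. For $0\le m\le K$, let $E_m$ consist of $\lceil100D\rceil$ comparisons of each pair in $V_m\times V_{m+1}$, oriented in this order. Let the scores be constant on layers and increasing in $m$. Choose the gaps so that
\[
\sum_{k\in E_m}\nu_k=W_m:=2^{K+m}D .
\]
This requires a total conductance of at most $D$ per pair. It is therefore possible, with $\nu_k\le1/100$ and $p_k\le1/50$. By symmetry, $R_{ij}=\sum_m1/W_m\asymp2^{-K}/D$.

Each item in $V_1,\dots,V_K$ has weighted degree $3D/2$. So every vector that is supported on one of these layers and sums to zero is an eigenvector of $H$ with eigenvalue $3D/2$. The orthogonal complement of these vectors consists of the vectors $f$ that take a constant value $f_m$ on each $V_m$. For such $f$, put $g_l=f_l-f_{l+1}$. By the Cauchy-Schwarz inequality,
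\[
\sum_{m=0}^K|V_m|(f_m-f_{K+1})^2\le\sum_{m=0}^K2^{K+m}\cdot4\cdot2^{-m/2}\sum_{l=m}^K2^{l/2}g_l^2\le16\sum_{l=0}^K2^{K+l}g_l^2=\frac{16}{D}\norm{f}_H^2 .
\]
Hence $D/16\le\lambda\le3D/2$.

As $D\ge CK$, Corollary~\ref{cor:entry}(a) shows that with probability at least $1-d^{-10}$ the MLE exists and $\osc(\Delta)\le1$. Work on this event. For $|s|\le1$ we have $\phi_k''(s)\ge1/(2e)$, so $\phi_k(s)-s\ge s^2/(4e)$.

Let $\bar r_m$ be the average of $r=\Delta-u$ over $V_m$, and let $\mathcal E_m=\sum_{k\in E_m}\nu_k(\partial_k\Delta)^2$. Multiplying \eqref{eq:score} by the indicator of $V_0\cup\dots\cup V_m$ gives
\[
W_m(\bar r_{m+1}-\bar r_m)=\sum_{k\in E_m}\nu_k\bigl\{\phi_k(\partial_k\Delta)-\partial_k\Delta\bigr\}\ge\frac{\mathcal E_m}{4e}.
\]
For $1\le m\le K$, apply the Cauchy-Schwarz inequality to each coordinate of \eqref{eq:score} in $V_m$. This gives
\[
\sum_{v\in V_m}\zeta_v^2\le CD(\mathcal E_{m-1}+\mathcal E_m).
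\]
The variables $\zeta_v$ with $v\in V_m$ are independent, with $\E\zeta_v^2=3D/2$ and $\E\zeta_v^4\le CD^2$. By Chebyshev's inequality, with probability at least $1-C2^{-K}$ the left side is at least $D|V_m|=W_m$ for all $m$. In that case
\[
r_j-r_i\ge\frac1{4e}\sum_{m=0}^K\frac{\mathcal E_m}{W_m}\ge\frac{cK}{D}.\qquad\qed
\]

\subsection{Proofs of Lemmas}\label{app:lemmas}

\subsubsection{Proof of Lemma~\ref{lem:network}}

(a) The first two bounds follow from the definition of $\lambda$ and the Cauchy-Schwarz inequality. The third is the maximum principle, since $\psi$ is harmonic away from the source $i$ and the sink $j$. It gives $|\partial_k\psi|\le R_{ij}$. The expression $\partial_k\psi=b_k^\top H^+(e_i-e_j)$ is symmetric in the two pairs, so also $|\partial_k\psi|\le R_k$.

(b) Let $H_S\preceq H$ be the Laplacian of the comparisons inside $S$. The sum equals $\tr(H^+H_S)$, which is at most $\mathrm{rank}(H_S)\le|S|$. For the second claim, take $S=\{m:f_m>a\}$ and integrate over $a>0$.

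(c) Since $\sum_{i,j}R_{ij}=2d\tr H^+$, there is an item $o$ such that $f_i:=R_{io}$ satisfies $\sum_if_i\le2\tr H^+$. Let $G_{ij}=(e_i-e_o)^\top H^+(e_j-e_o)$. By (a), $0\le G_{ij}\le\min(f_i,f_j)$. Hence $R_{ij}=f_i+f_j-2G_{ij}\le f_i+f_j$.

Consider a comparison $k$ between $i$ and $j$, where $f_i\ge f_j$. If $f_j\ge f_i/2$, then $R_k\le3\min(f_i,f_j)$. By (b), such comparisons contribute at most $3\sum_if_i$.

If $f_j<f_i/2$, the unit current from $i$ to $o$ sends $\nu_k(f_i-G_{ij})\ge\nu_kf_i/2$ along $k$. The currents leaving $i$ are nonnegative and sum to one. So for each $i$ these comparisons have total conductance at most $2/f_i$, and they contribute at most $(3f_i/2)^2\cdot2/f_i=9f_i/2$. Altogether the sum is at most $\frac{15}2\sum_if_i\le15\tr H^+$.

(d) Shift $\psi$ so that $0$ is a median. As $|\partial_k\psi|=|\partial_k\psi_+|+|\partial_k\psi_-|$, by symmetry it suffices to treat $f=\psi_+$. Note that $0\le f\le2/\lambda$.

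For $a>0$ let $f^a=\min(f,a)$. Each $\partial_kf^a$ lies between $0$ and $\partial_k\psi$, so
\[
\norm{f^a}_H^2\le(f^a)^\top H\psi=f^a_i-f^a_j\le a .
\]
Since $f^a$ vanishes on at least half of the items, $\norm{f^a}_2^2\le2\norm{f^a}_H^2/\lambda$. Therefore $|\{f>a\}|\le2/(\lambda a)$. This is the level-set estimate of \citet{hlx}. Moreover, multiplying $H\psi=e_i-e_j$ by $\one_{\{f>a\}}$ shows that $\sum\nu_k|\partial_k\psi|\le1$, where the sum is over comparisons with exactly one endpoint in $\{f>a\}$.

Put $a_m=2^{1-m}/\lambda$ and $m_0=\lceil\log_2d\rceil$. For $0\le m<m_0$, consider the comparisons for which the larger endpoint value of $f$ lies in $(a_{m+1},a_m]$. Those whose smaller value is at most $a_{m+1}$ leave the set $\{f>a_{m+1}\}$. They contribute at most $\bar R\le\sqrt2\rho$ to $\sum_k\nu_kR_k|\partial_kf|$. The others lie inside this set. By the Cauchy-Schwarz inequality and (b), they contribute at most
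\[
\norm{f^{a_m}}_H\bigl(\bar R\,|\{f>a_{m+1}\}|\bigr)^{1/2}\le\Bigl(\frac{2a_m\bar R}{\lambda a_{m+1}}\Bigr)^{1/2}=2\rho .
\]
In the same way, the comparisons with both values at most $a_{m_0}$ contribute at most $(a_{m_0}\bar Rd)^{1/2}\le\sqrt2\rho$. Summing over $m$ proves (d). \qed

\subsubsection{Proof of Lemma~\ref{lem:rough}}

Put $\beta=2\log\lambda$ and $\varepsilon=\lambda^{-4}$. We show that the upper level sets of $\Delta$ shrink by a factor $1+\varepsilon$ each time the level rises by $\beta$.

\medskip\noindent{\bf Step 1: noise on sparse vectors.}
Fix $J\subset[d]$ with $|J|=m\ge1$, and put $t=4m\lambda$. Let $\mathcal B$ be the set of vectors $g$ supported on $J$ with $\norm{g}_\infty\le1$ and $\norm{g}_H^2\le t$. For each $g\in\mathcal B$, Bernstein's inequality gives $\P[\zeta^\top g>4t]\le e^{-t}$.

The set $\mathcal B$ is a symmetric convex body in $\R^J$, so it has a $1/2$-net of size at most $5^m$ in its own norm. Hence $\sup_{g\in\mathcal B}\zeta^\top g\le8t$ outside an event of probability $5^me^{-t}$. The union of these events over all $J$ has probability at most $\sum_{m\ge1}(5de^{-4\lambda})^m\le Ce^{-3\lambda}$. Outside it, by homogeneity, every $g$ with at most $m$ nonzero entries satisfies
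\begin{equation}\label{eq:sparse}
\zeta^\top g\le32m\lambda\norm{g}_\infty+16\sqrt{m\lambda}\,\norm{g}_H .
\end{equation}

\medskip\noindent{\bf Step 2: likelihood ratios of near-cuts.}
Consider disjoint sets $S,J\subset[d]$ whose sizes $s=|S|$ and $m=|J|$ satisfy $1\le s\le d/2$ and $0\le m\le\varepsilon s$. Define
\[
\mathcal Y_{S,J}=\bigl\{y\in[0,\beta]^d:\ y=\beta\text{ on }S,\ y=0\text{ outside }S\cup J\bigr\}.
\]
Let $y^0$ minimize $\Psi$ over this compact convex set. The vector $y^0$ is deterministic, so $\E e^{\Lambda(y^0)}=1$. For a given $S$ there are at most $(d+1)^{\varepsilon s}\le e^s$ choices of $J$. By Markov's inequality and \eqref{eq:sum}, with probability at least $1-C\eta$, all pairs $(S,J)$ satisfy
\[
\Lambda(y^0)<\lambda s(d-s)/d-2s .
\]

Let $y\in\mathcal Y_{S,J}$ and $g=y-y^0$. Then $g$ is supported on $J$ and $\norm{g}_\infty\le\beta$. By \eqref{eq:phi}, $\Phi_k''\ge\lambda^{-2}$ on $[-\beta,\beta]$. The optimality of $y^0$ therefore gives $\Psi(y)\ge\Psi(y^0)+\norm{g}_H^2/(2\lambda^2)$. With \eqref{eq:sparse},
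\[
\Lambda(y)-\Lambda(y^0)\le32m\lambda\beta+16\sqrt{m\lambda}\,\norm{g}_H-\frac{\norm{g}_H^2}{2\lambda^2}\le32m\lambda\beta+128m\lambda^3\le\frac s2 ,
\]
where the last step holds for $C_0$ large. Thus, with probability at least $1-C\eta$,
\begin{equation}\label{eq:nearcut}
\Lambda(y)<\lambda s(d-s)/d-3s/2\quad\text{for all such $(S,J)$ and all }y\in\mathcal Y_{S,J}.
\end{equation}

\medskip\noindent{\bf Step 3: level sets.}
Assume \eqref{eq:nearcut}, and assume that the MLE exists, which by Theorem~\ref{thm:existence} fails with probability at most $C\eta$. Let $x$ be $\Delta$ minus a median of its entries. For $a\ge0$ put
\[
S=\{x\ge a+\beta\},\qquad J=\{a<x<a+\beta\},\qquad y=\min\{(x-a)_+,\beta\}.
\]
Then $s=|S|\le d/2$. Suppose that $s\ge1$ and $m=|J|\le\varepsilon s$, so that $y\in\mathcal Y_{S,J}$. Each $\partial_ky$ lies between $0$ and $\partial_k\Delta$. By \eqref{eq:score},
\[
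\zeta^\top y=\sum_k\nu_k\phi_k(\partial_k\Delta)\,\partial_ky\ge\sum_k\nu_k\phi_k(\partial_ky)\,\partial_ky .
\]
For $|z|\le\beta$, \eqref{eq:phi} gives
\[
z\phi_k(z)-\Phi_k(z)=z^2\int_0^1\theta\,\phi_k'(\theta z)\,d\theta\ge z^2\int_0^1\theta e^{-\theta\beta}\,d\theta=\frac{z^2}{\beta^2}\bigl(1-(1+\beta)e^{-\beta}\bigr)\ge\frac{z^2}{\beta^2}\Bigl(1-\frac1\lambda\Bigr).
\]
Hence $\Lambda(y)\ge(1-1/\lambda)\norm{y/\beta}_H^2$. The vector $y/\beta$ has $s$ entries equal to one and $d-s-m$ entries equal to zero. Its squared distance from the constant vectors is thus at least $s(d-s-m)/d$. Therefore
\[
\Lambda(y)\ge(\lambda-1)\frac{s(d-s-m)}{d}\ge\frac{\lambda s(d-s)}{d}-\lambda m-s\ge\frac{\lambda s(d-s)}d-\frac{3s}2 ,
\]
which contradicts \eqref{eq:nearcut}.

So either $S$ is empty or $|J|>\varepsilon|S|$. In both cases $|\{x>a\}|\ge(1+\varepsilon)|\{x>a+\beta\}|$. Since $\log d\le\lambda$, iteration gives
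\[
\max_ix_i\le(2\lambda^5+1)\beta\le\lambda^6/2 .
\]
Replacing $(w^*,Y)$ by $(-w^*,\one-Y)$ leaves $H$ unchanged and reverses the sign of $\Delta$. The same bound therefore holds for $-x$, outside another event of probability $C\eta$. \qed

\subsubsection{Proof of Lemma~\ref{lem:energy}}

Equation \eqref{eq:score} can be rewritten as
\begin{equation}\label{eq:req}
\sum_k\nu_k\bigl\{\phi_k(\partial_ku+\partial_kr)-\phi_k(\partial_ku)\bigr\}b_k=\sum_k\nu_k\bigl\{\partial_ku-\phi_k(\partial_ku)\bigr\}b_k .
\end{equation}
Put $s_k=|\partial_kr|$. By \eqref{eq:phi} and $|\partial_ku|\le10$, the brace on the left has the sign of $\partial_kr$ and modulus at least $\frac12e^{-10}\min(s_k,1)$. The brace on the right has modulus at most $\frac12e^{10}z_k$.

Multiply \eqref{eq:req} by the vector $g$ with entries $g_i=r_i(1+|r_i|)$. We can write $\partial_kg=\omega_k\partial_kr$, where
\[
1+\tfrac12\bigl(|r_{i_k}|+|r_{j_k}|\bigr)\le\omega_k\le1+|r_{i_k}|+|r_{j_k}| .
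\]
With $C_2=e^{20}$, so that $\delta=1/(16C_2)$, we obtain
\begin{equation}\label{eq:A}
A:=\sum_k\nu_k\omega_ks_k\min(s_k,1)\le C_2\sum_k\nu_k\omega_ks_kz_k .
\end{equation}
Since $\omega_k\ge\max(1,s_k/2)$, we have $\norm{r}_H^2\le2A$. We split the right side of \eqref{eq:A} into three parts. Note that a comparison that is not exceptional has $z_k\le\delta\lambda R_k\le2\delta$.

\emph{Non-exceptional comparisons with $s_k>1$.} These contribute at most $2\delta C_2A=A/8$.

\emph{Non-exceptional comparisons with $s_k\le1$.} Let $\xi_k=\min(|r_{i_k}|,|r_{j_k}|)$. Then $\omega_k\le2+2\xi_k\le3+\xi_k^2$. Also $C_2s_kz_k\le s_k^2/4+C_2^2z_k^2$ and $z_k^2\le2\delta^2\lambda R_k$. So these comparisons contribute at most
\[
\frac A4+3C_2^2Q+2C_2^2\delta^2\lambda\sum_k\nu_kR_k\xi_k^2 .
\]
By Lemma~\ref{lem:network}(b), the last sum is at most $\norm{r}_2^2\le\norm{r}_H^2/\lambda\le2A/\lambda$. The last term is thus at most $A/64$.

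\emph{Exceptional comparisons.} By the Cauchy-Schwarz inequality, these contribute at most
\[
C_2(1+2\norm{r}_\infty)\norm{r}_H\sqrt{Q'}\le\frac A4+2C_2^2(1+2\norm{r}_\infty)^2Q' .
\]

The multiples of $A$ add up to less than $2A/3$. Absorbing them into the left side of \eqref{eq:A} proves the lemma. \qed

\subsubsection{Proof of Lemma~\ref{lem:conc}}

The variance bound is the Efron-Stein inequality. For a positive function $f$ of the single variable $Y_l$, Jensen's inequality gives
\[
\Ent(f):=\E[f\log f]-\E f\,\log\E f\le\mathrm{Cov}(f,\log f)=\nu_l\,D_lf\,D_l\log f .
\]
For $f=e^{\theta F}$ with $|\theta|b\le1$, the right side is at most $e\theta^2\nu_l(D_lF)^2\min\{f(0),f(1)\}$. Sub-additivity of entropy \citep[Chapter 4]{blm} then yields $\Ent(e^{\theta F})\le e\theta^2V\,\E e^{\theta F}$. This says that the derivative of $\theta^{-1}\log\E e^{\theta F}$ is at most $eV$. Integrating from zero gives
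\[
\log\E e^{\theta(F-\E F)}\le e\theta^2V\qquad\text{for }|\theta|\le1/b .
\]
The tail bound follows from Markov's inequality with $|\theta|=\min(\sqrt{t/V},1/b)$. \qed

\end{document}
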